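\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\makeatletter
\let\c@equation\c@subsection
\makeatother
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\sC{\mathscr{C}}
\def\sE{\mathscr{E}}
\def\cN{\mathcal{N}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\la{\lambda}
\def\si{\sigma}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\title[The perturbation theorem for normal operators]
{A short proof of the perturbation theorem\\ for normal operators}
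\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Perturbation theory, normal operators, commutant, resolution of singularities, Denjoy--Carleman classes}
\subjclass[2020]{47A55, 26E10, 32B20}

\begin{document}

\begin{abstract}
Rainer determined how regularly the eigenvalues and eigenvectors of normal operators with common domain and compact resolvent can be chosen, when the dependence on parameters is $C^\infty$, Denjoy--Carleman, Lipschitz, or $C^{k,\alpha}$. We give a short proof of all six parts of his theorem. In several parameters, we blow up in order to extend the projection onto the commutant, and we read off the eigenvectors from a commuting matrix with simple spectrum. In one parameter, one induction and one gluing lemma cover all regularity classes. The proof also removes the H\"older conditions from the statements on $C^1$ and twice differentiable eigenvalues.
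\end{abstract}

\maketitle

\section{Introduction and main results}

We give a short proof of the following theorem of Rainer \cite[Theorem 1.1]{R13}.

\begin{theorem}\label{main}
Let $A(x)$, $x\in E$, be normal operators in a Hilbert space $H$ which have compact resolvent and share the domain $V$.
\begin{enumerate}
\item[(A)] Let $E=\R$, and let $\sC$ be $C^\infty$ or $C^{[M]}$. Suppose that $A$ is $\sC$ and that unequal eigenvalues have finite order of contact everywhere. Then there are $\sC$-mappings $\la_j:\R\to\C$ and $e_j:\R\to H$ such that, for every $x$, the $e_j(x)$ form an orthonormal basis and $A(x)e_j(x)=\la_j(x)e_j(x)$. For quasianalytic $C^{[M]}$ the hypothesis on contact is automatic.
\item[(B)] Let $E=\R^n$, let $A$ be of a quasianalytic class $C^{[M]}$, and let $z$ be an eigenvalue of $A(x_0)$. There are neighborhoods $D$ of $z$ and $W$ of $x_0$, and finitely many composites $\pi_\ell:U_\ell\to W$ of finitely many local blow-ups whose images cover $W$, such that the eigenvalues of $A\circ\pi_\ell$ in $D$, together with orthonormal eigenvectors, can be chosen $C^{[M]}$ on $U_\ell$.
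\item[(C)] In the situation of \textup{(B)}, for $x$ near $x_0$ the eigenvalues of $A(x)$ in a neighborhood $D$ of $z$ have a parameterization of class $\cL^{C^{[M]}}$. In particular, it consists of $SBV$-functions whose classical gradients exist almost everywhere and are bounded.
\item[(D)] Let $E$ be a convenient vector space and let $A$ be $C^{0,1}$. Every continuous eigenvalue $\la$ on a $c^\infty$-open set $U\subseteq E$ is $C^{0,1}$. For every $C^\infty$-curve $c:\R\to E$ with $c((0,1])\subseteq U$, the function $\la\circ c$ is Lipschitz on all of $(0,1]$. For $E=\R$ the eigenvalues have a $C^{0,1}$-parameterization.
\item[(E)] For $E=\R$ and $A$ of class $C^{1,\alpha}$, $\alpha>0$, the eigenvalues have a $C^1$-parameterization.
\item[(F)] For $E=\R$ and $A$ of class $C^{2,\alpha}$, $\alpha>0$, the eigenvalues have a twice differentiable parameterization.
\end{enumerate}
\end{theorem}

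\subsection{Definitions and remarks}
We follow the conventions of \cite{R13}. Let $M=(M_k)$ be a positive log-convex sequence with $\sup_k(M_{k+1}/M_k)^{1/k}<\infty$. A smooth mapping $f$ from an open subset of $\R^n$ to a Banach space is of class $C^{\{M\}}$ (resp.\ $C^{(M)}$) if
\begin{equation}\label{DC}
\sup_{x\in K,\ \beta\in\N^n}\frac{\|\p^\beta f(x)\|}{\rho^{|\beta|}\,|\beta|!\,M_{|\beta|}}<\infty
\end{equation}
for each compact $K$ and some (resp.\ every) $\rho>0$. For $C^{(M)}$ one also requires $M_k^{1/k}\to\infty$. The symbol $C^{[M]}$ denotes one of these two classes, fixed throughout. It is \emph{quasianalytic} if each of its germs is determined by its Taylor series. The real analytic class is $C^{\{M\}}$ with $M_k=1$.

The family $A$ is of class $\sC$ if $x\mapsto\<A(x)u\mid v\>$ is $\sC$ for all $u\in V$ and $v\in H$. H\"older and Lipschitz conditions are local. On a convenient vector space they are, by definition, tested along $C^\infty$-curves, and the $c^\infty$-topology is the finest one for which these curves are continuous; see \cite{KM97}.

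Functions $\la_j$ \emph{parameterize} the eigenvalues if, for each $x$, the list of the $\la_j(x)$ contains each eigenvalue as often as its multiplicity. The hypothesis on contact in (A) reads as follows (see also Remark~\ref{contact}).
\begin{enumerate}
\item[(FC)] If $\la,\mu$ are continuous eigenvalues near $t_0$ and $\la(t)-\mu(t)=O(|t-t_0|^p)$ for all $p$, then $\la=\mu$ near $t_0$.
\end{enumerate}

A \emph{local blow-up} is a blow-up of an open subset along a $C^{[M]}$-submanifold, followed by the inclusion of that subset. Open inclusions are the trivial case. A function on an open set $W\subseteq\R^n$ is of class $\cL^{C^{[M]}}$ if, off a relatively closed set of finite Hausdorff measure $\cH^{n-1}$, it is $C^{[M]}$, bounded, and has bounded gradient. For bounded $W$ such functions are in $SBV(W)$, by \cite[Proposition 4.4]{AFP}.

\subsection{Explanation of the proof and background}
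Theorem~\ref{main} extends results for self-adjoint operators from \cite{Rellich42,AKLM,KM03,KP,KMRp}; the survey \cite{PRsurvey} gives the history. In \cite{R13}, parts (A) and (B) go through the characteristic polynomial. They use Puiseux's theorem, a theorem on polynomials solvable along arcs, and further blow-ups for the eigenvectors. Part (C) rests on the $SBV$ theorem of \cite{R11}, and (D) on weak compactness in $L^p$. Parts (E) and (F) require separate arguments at isolated and non-isolated crossings. The global statements use Zorn's lemma and differential equations in Banach spaces.

Two later proofs of the matrix case of (B) work with the matrices directly. Parusi\'nski and Rond \cite{PRond} make the discriminant normal crossings. They then argue by induction on the size, using a Hensel lemma for matrices and the Abhyankar--Jung theorem. Grandjean \cite{Grandjean}, in the real analytic case, principalizes a Fitting ideal in order to extend the space of quadrics that vanish on the eigenspaces, and recovers the eigenspaces from these quadrics.

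Our proof has three ingredients.
\begin{itemize}
\item The orthogonal projection onto the commutant of a normal matrix is a bounded rational expression. It therefore extends once its denominator has normal crossings. The extension produces a commuting matrix with \emph{simple} spectrum, whose eigenvectors solve (B). No induction and no fractional power series are needed.
\item For (C), we rotate the spectrum and order the eigenvalues by their real parts.
\item For curves, we stop splitting the matrix wherever its traceless part has zero jet. At such points every labeling of the eigenvalues has the required regularity. Thus one induction and one gluing lemma serve for (A), (D), (E), and (F).
\end{itemize}
Apart from textbook analysis and the $SBV$ criterion above, we quote two results: the stability of $C^{[M]}$ under composition, and, for (B) and (C) only, resolution of singularities.

Several ideas are borrowed. Proposition~\ref{diag} is a variant of the main theorem of \cite{PRond}, and its proof shares with \cite{Grandjean} the plan of extending a family of linear spaces. Lax \cite{Lax} studied the discriminant through the commutator map. Ordering by a linear functional underlies Almgren's embedding, see \cite{DLS}. Dividing a curve of matrices by a power of $t$ and splitting it is the method of \cite[II]{Kato}, \cite{AKLM}, and \cite{R14}. Lemma~\ref{lip} combines the idea of the normal path inequality \cite{Bhatia,BH} with the growth estimate of \cite{KM03}. Finitely many branches are patched by matching derivatives in \cite{KM03,R13}; see also \cite{DGT,Aiex}.

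Sections~\ref{classes} and \ref{families} contain the tools. Matrices are treated in Sections~\ref{curves} and \ref{several}, and Theorem~\ref{main} is deduced in Section~\ref{unbounded}. In Section~\ref{hypotheses} we show that (E) and (F) hold for $C^1$- and $C^2$-curves, respectively. This settles a question left open in \cite[Section 8]{R13}.

\subsection*{Notation}
We write $L(V,H)$ for the bounded operators $V\to H$, with the operator norm. The class of twice differentiable curves is $D^2$. For a mapping $f$ on an interval we put
\[
\lip f(t)=\limsup_{s\to t}\frac{\|f(s)-f(t)\|}{|s-t|}.
\]

\section{Function classes}\label{classes}

All classes considered here are preserved under composition with real analytic mappings between Banach spaces, and $C^{[M]}$ is stable under composition. For $C^{[M]}$ this is the standard consequence of Fa\`a di Bruno's formula and log-convexity; see \cite[Section 4]{KMRu}. Moreover, $C^\infty$ and $C^{[M]}$ allow division by a coordinate: if $f$ vanishes on $\{y_1=0\}$, then $f(y)/y_1=\int_0^1\p_1f(sy_1,y_2,\dots,y_n)\,ds$.

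A $C^{[M]}$-function $g$ has \emph{normal crossings} at $y_0$ if, in $C^{[M]}$-coordinates centered at $y_0$, it is a monomial $y^\gamma$ times a nonvanishing $C^{[M]}$-function.

\begin{lemma}\label{quot}
Let $f,g$ be $C^{[M]}$ with $|f|\le C|g|$, and let $g$ have normal crossings at $y_0$. Then $f/g$ extends to a $C^{[M]}$-function near $y_0$.
\end{lemma}

\begin{proof}
We may take $g=y^\gamma$. If $\gamma_i>0$, then $f$ vanishes on $\{y_i=0\}$. Divide $f$ and $g$ by $y_i$ and repeat.
\end{proof}

\begin{theorem}[{Bierstone and Milman \cite[Theorem 5.12]{BM}}]\label{res}
Let $g\not\equiv0$ be a real-valued function of a quasianalytic class $C^{[M]}$ on a ball $W$ around $x_0\in\R^n$. There are finitely many composites $\pi_\ell:U_\ell\to W$ of finitely many local blow-ups, and compact sets $K_\ell\subseteq U_\ell$, such that $\bigcup_\ell\pi_\ell(K_\ell)$ is a neighborhood of $x_0$ and each $g\circ\pi_\ell$ has normal crossings everywhere.
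\end{theorem}

The mapping in \cite{BM} is composed of blow-ups, which are proper, and of finite open coverings, which can be shrunk. This provides the sets $K_\ell$.

The next lemma is well known, cf.\ \cite{KMRp}.

\begin{lemma}\label{strong}
Let $A(x)$, $x\in\R^n$, be a $\sC$-family as in Theorem~\ref{main}, where $\sC$ is $C^\infty$, $C^{[M]}$, or, for $n=1$, $C^{k,\alpha}$. Give $V$ the graph norm of $A(0)$. Then $A:\R^n\to L(V,H)$ is of class $\sC$.
\end{lemma}

\begin{proof}
By the closed graph theorem, $A(x)\in L(V,H)$. By the Banach--Steinhaus theorem, the derivatives that are assumed to exist have the form $\p^\beta\<A(x)u\mid v\>=\<A_\beta(x)u\mid v\>$ with $A_\beta(x)\in L(V,H)$. Each estimate defining $\sC$ on a compact set says that some set of operators (multiples of the $A_\beta(x)$, or H\"older quotients) is weakly bounded. Such a set is bounded in norm.

For $C^{\{M\}}$ we must first make $\rho$ independent of $(u,v)$. The pairs $(u,v)$ for which the supremum in \eqref{DC} with $\rho=m$ is at most $m$ form a closed set. For $m=1,2,\dots$ these sets cover $V\times H$, so one of them has interior points. By sesquilinearity, the corresponding $\rho$ serves for all $(u,v)$.

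In particular, the $A_\beta$ are norm continuous. The fundamental theorem of calculus then shows that $A_\beta=\p^\beta A$ in norm.
\end{proof}

\section{Families of normal operators}\label{families}

Let $V$ be a Hilbert space, densely and continuously embedded in $H$. Let $\cN\subseteq L(V,H)$ consist of those operators which, as operators in $H$ with domain $V$, are normal and have compact resolvent. Normal matrices are included by taking $V=H=\C^N$. Adjoints and isometries refer to the inner product of $H$.

Each $T\in\cN$ has an orthonormal basis of eigenvectors, and its eigenvalues have finite multiplicity and do not accumulate in $\C$. For $\zeta\notin\spec T$, the mapping $\zeta-T:V\to H$ is an isomorphism. Hence
\begin{equation}\label{graph}
\|u\|_V\le C(\|u\|+\|Tu\|),\qquad u\in V.
\end{equation}
With $2C$ in place of $C$, this persists for operators near $T$. So $C$ can be chosen uniformly on compact subsets of $\cN$.

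\begin{lemma}[Reduction]\label{red}
Let $z$ be an eigenvalue of $T_0\in\cN$ of multiplicity $N$, and let $D$ be an open disk around $z$ whose closure contains no other eigenvalue. Near $T_0$ in $L(V,H)$ there are real analytic mappings $T\mapsto\Psi(T)\in L(\C^N,V)$ and $T\mapsto\Phi(T)\in\C^{N\times N}$ with the following properties for $T\in\cN$.

No eigenvalue of $T$ lies on $\p D$; the mapping $\Psi(T)$ is an isometry onto the sum of the eigenspaces for the eigenvalues in $D$; and $T\Psi(T)=\Psi(T)\Phi(T)$. Thus $\Phi(T)$ is normal, and its eigenvalues are those of $T$ in $D$.
\end{lemma}

\begin{proof}
The Riesz projection $P(T)=\frac1{2\pi i}\int_{\p D}(\zeta-T)^{-1}d\zeta\in L(H,V)$ is defined and holomorphic near $T_0$. For $T\in\cN$ it is the orthogonal projection onto the sum of eigenspaces in question. Its rank is $N$ as long as $\|P(T)-P(T_0)\|<1$ in $L(H,H)$. Choose an isometry $\iota$ of $\C^N$ onto the range of $P(T_0)$, and put
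\[
F=P(T)\iota,\qquad \Psi=F(F^*F)^{-1/2},\qquad \Phi=\Psi^*T\Psi.
\]
These are real analytic near $T_0$, since $F^*F$ is the identity at $T_0$, and $\Psi^*\Psi=1$.
\end{proof}

Apply this to all distinct eigenvalues of a normal matrix $T_0$, using disjoint disks. We find that normal matrices $T$ near $T_0$ \emph{split}: a unitary matrix depending analytically on $T$ conjugates $T$ to $\Phi_1(T)\oplus\dots\oplus\Phi_m(T)$, with one block for each distinct eigenvalue of $T_0$.

\begin{lemma}[Lipschitz eigenvalues]\label{lip}
Let $A:K\to\cN$ be Lipschitz on a compact interval $K$. A continuous eigenvalue $\la$ on any subinterval $J\subseteq K$ is bounded and Lipschitz on all of $J$. For matrices, $\lip\la\le\lip A$.
\end{lemma}

\begin{proof}
Fix $t\in J$, and let $v$ be a unit eigenvector of $A(s)$ for $\la(s)$. The point $\la(t)$ is isolated in $\spec A(t)$, and $A(t)$ is normal. So for $s$ near $t$,
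\[
|\la(s)-\la(t)|=\dist(\la(s),\spec A(t))\le\|(A(t)-\la(s))v\|=\|(A(t)-A(s))v\|.
\]
This proves the assertion for matrices. In general, \eqref{graph} gives $\lip\la\le C(1+|\la|)$ on $J$.

A continuous function $f$ on an interval with $\lip f\le C$ everywhere is $C$-Lipschitz, as one sees by bisection. Applied to $\log(1+|\la|)$, this shows that $\la$ is bounded. It then applies to $\la$ itself.
\end{proof}

\subsection{Jets of eigenvalues}\label{jets}
In the rest of this section and in the next, $\sE$ is one of
\[
C^{0,1},\quad C^1,\quad D^2,\quad C^\infty,\quad C^{[M]},\qquad\text{with order}\quad k=0,\ 1,\ 2,\ \infty,\ \infty,
\]
and \emph{jet} means $k$-jet. Let $I$ be an open interval and $A:I\to\cN$ a locally Lipschitz curve. \emph{If $k=\infty$, we assume that $A$ satisfies \textup{(FC)} or that $\sE$ is quasianalytic.} In both cases, two eigenvalues of class $\sE$ with the same infinite jet at a point have the same germ there.

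The set $\Sigma=\{(t,z):z\in\spec A(t)\}$ is closed in $I\times\C$. A \emph{local parameterization} at $(t,z)\in\Sigma$ consists of $\sE$-germs at $t$, all with value $z$, that parameterize the eigenvalues near $z$. We note two facts.
\begin{enumerate}
\item[(J1)] If two eigenvalues of class $\sE$ have the same jet at $t$, then following the first up to $t$ and the second after $t$ gives a function of class $\sE$.
\item[(J2)] Any two local parameterizations at $(t,z)$ have the same jets at $t$, up to order.
\end{enumerate}
The first is clear. For the second, choose $t_\nu\to t$, $t_\nu\ne t$, along which one fixed permutation matches the two parameterizations. By Taylor's formula, an $\sE$-function that vanishes at all $t_\nu$ has zero jet at $t$.

\begin{lemma}[Gluing]\label{glue}
If there is a local parameterization at every point of $\Sigma$, then the eigenvalues of $A$ have an $\sE$-parameterization on $I$.
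\end{lemma}

\begin{proof}
Each point of $\Sigma$ is interior to arbitrarily small \emph{boxes} $J\times D$. Here $J\subseteq I$ is a compact interval and $D$ is an open disk such that, over a neighborhood of $J$, no eigenvalue lies on $\p D$ and the eigenvalues in $D$ are parameterized by finitely many $\sE$-functions. We call these the \emph{branches} of the box. Cover $\Sigma$ by the interiors of a sequence of boxes $J_n\times D_n$ which is locally finite in $I\times\C$.

Cut the graph of each branch over $J_n$ at the endpoints of $J_1,\dots,J_{n-1}$. This gives finitely many closed arcs for each $n$, counted with multiplicity. Discard every arc that is contained in an earlier box. We say that an arc over $[a,b]$ through $(t,z)$ \emph{leaves} this point if $t<b$, and \emph{reaches} it if $t>a$.

\begin{claim*}
The remaining arcs that leave $(t,z)\in\Sigma$ represent the branches through $(t,z)$ of a single box, each once. The same holds for those that reach $(t,z)$.
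\end{claim*}

Let $n$ be least with $(t,z)\in J_n\times D_n$ and $t<\max J_n$. No arc of an earlier box leaves $(t,z)$. An arc of the $n$th box that leaves $(t,z)$ lies in no earlier box, by minimality of $n$, so it remains. Finally, let an arc over $[a,b]$ of a later box leave $(t,z)$. Then $(a,b)$ meets $J_n$ and contains no endpoint of $J_n$, so $[a,b]\subseteq J_n$. The arc cannot cross $\p D_n$, so it lies in the $n$th box and was discarded. The second assertion follows by symmetry, and the claim is proved.

By (J2), the arcs that leave $(t,z)$ and those that reach it have the same jets at $t$. Cancel the arcs that do both. We obtain a jet-preserving bijection between the arcs that end at $(t,z)$ and those that start there. Fix such a bijection at each point, and join the arcs accordingly.

By (J1), each resulting chain is the graph of an eigenvalue of class $\sE$ on an open subinterval of $I$. Suppose that an endpoint of this subinterval lies in $I$. Then the eigenvalue is bounded near it, by Lemma~\ref{lip}, and infinitely many arcs meet one compact subset of $I\times\C$. This contradicts local finiteness. So every chain is defined on $I$. By the claim, the number of chains through $(t,z)$ is the multiplicity of $z$.
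\end{proof}

\section{Curves of normal matrices}\label{curves}

\begin{lemma}\label{scale}
Let $A$ be a matrix-valued $\sE$-curve near $0$. Let $p\le k$ be a nonnegative integer with $A^{(j)}(0)=0$ for $j<p$, so that $A(t)=t^pB(t)$ with $B$ continuous. If $\Phi$ is real analytic near $B(0)$, then $t^p\Phi(B(t))$ is of class $\sE$ near $0$.
\end{lemma}

\begin{proof}
If $p=0$ or $k=\infty$, then $B$ is of class $\sE$. In the other cases only the point $0$ needs attention. For $f$ continuous near $0$ and $C^1$ off $0$, we have:
\begin{enumerate}
\item[(a)] $tf$ is $C^1$ if and only if $tf'(t)\to0$ as $t\to0$;
\item[(b)] $tf$ is twice differentiable at $0$ if and only if $f$ is $C^1$.
\end{enumerate}
Indeed, $(tf)'(0)=f(0)$, and for $t\neq0$,
\[
(tf)'(t)-(tf)'(0)=f(t)-f(0)+tf'(t).
\]
This gives (a) and, after division by $t$, the `if' part of (b). Conversely, if $(tf)''(0)=2c$, then $f'(0)=c$ by Taylor's formula, and the identity gives $f'(t)\to c$.

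The conditions on $f$ in (a) and (b) pass from $B$ to $\Phi(B)$, by the chain rule. This settles $(k,p)=(1,1)$ and $(2,1)$. If $(k,p)=(2,2)$, then $tB$ is $C^1$ by (b). So $t\Phi(B)$ is $C^1$ by the case $(1,1)$, and (b) applies once more.
\end{proof}

\begin{proposition}\label{curve}
Let $A$ be an $\sE$-curve of normal $N\times N$ matrices on an open interval $I$, subject to the assumption in \ref{jets} if $k=\infty$. Then its eigenvalues have an $\sE$-parameterization on $I$. If $k=\infty$, then locally $A$ is diagonalized by a unitary matrix of class $\sE$.
\end{proposition}

\begin{proof}
We use induction on $N$; the case $N=1$ is trivial. (The case $k=\infty$ will also use the case $k=0$.) After subtracting a scalar function we may assume that $A$ has trace zero. Put
\[
Z=\{t\in I:\text{the jet of $A$ at $t$ is zero}\}.
\]
This set is closed. For $D^2$, note that $A''$ vanishes at every accumulation point of zeros of $A'$.

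\emph{Points outside $Z$.} Suppose, say, that $0\in I\setminus Z$. Then $A=t^pB$ with $p\le k$ finite, $B$ continuous, and $B(0)\ne0$. The matrix $B(0)$ is normal, nonzero, and traceless, so it has at least two distinct eigenvalues. Splitting $B(t)$, we find that $A(t)$ is unitarily equivalent to
\[
t^p\Phi_1(B(t))\oplus\dots\oplus t^p\Phi_m(B(t)),\qquad m\ge2.
\]
The blocks are normal, and they are of class $\sE$ by Lemma~\ref{scale}. They inherit (FC) if $A$ has it. If $k=\infty$, the conjugating matrix is of class $\sE$ as well. By induction, the proposition holds near $0$. Lemma~\ref{glue} now gives an $\sE$-parameterization $\la_1,\dots,\la_N$ on each component of $I\setminus Z$.

\emph{Points of $Z$, for $k\le2$.} Set $\la_j=0$ on $Z$. Since $|\la_j|\le\|A\|$, each $\la_j$ is continuous on $I$, hence locally Lipschitz by Lemma~\ref{lip}. Let $k\ge1$ and $t_0\in Z$. Then $A(t)=o(|t-t_0|)$, so $\la_j'(t_0)=0$. Thus $\la_j$ is differentiable everywhere, and Lemma~\ref{lip} gives
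\[
|\la_j'(t)|\le\|A'(t)\|=o(|t-t_0|^{k-1})\qquad\text{as }t\to t_0.
\]
Therefore $\la_j'$ is continuous at $t_0$, and if $k=2$ it is differentiable there.

\emph{Points of $Z$, for $k=\infty$.} We show that $A=0$ near each $t_0\in Z$. This is clear if $\sE$ is quasianalytic. Otherwise take a continuous parameterization, which exists by the case $k=0$. Its members are bounded by $\|A\|$ and hence vanish to infinite order at $t_0$. By (FC) they coincide near $t_0$, and their sum is zero. So $A=0$ there. It follows that $Z=I$ or $Z=\emptyset$, and in both cases we are done.
\end{proof}

\section{Quasianalytic families of normal matrices}\label{several}

In this section $C^{[M]}$ is quasianalytic.

\subsection{The commutant}
Give $\C^{N\times N}$ the Hilbert--Schmidt inner product. For a matrix $T$ let $\ad_TX=TX-XT$, and define $L_T$ and $\si_j(T)$ by
\[
L_T=(\ad_T)^*\ad_T,\qquad \det(\tau+L_T)=\sum_j\si_j(T)\,\tau^{N^2-j}.
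\]
The $\si_j$ are real polynomials in the real and imaginary parts of the entries of $T$.

Let $T$ be normal, with eigenvalues $\la_1,\dots,\la_N$. In an orthonormal eigenbasis, $L_T$ multiplies the $(i,j)$ entry of $X$ by $|\la_i-\la_j|^2$. So its rank is
\[
r(T)=|\{(i,j):\la_i\ne\la_j\}|,
\]
and $\si_q(T)\ne0$ if and only if $r(T)\ge q$. The kernel of $L_T$ is the commutant of $T$. The orthogonal projection $\Pi_T$ onto it deletes the entries with $\la_i\ne\la_j$, so it preserves Hermitian matrices. If $r(T)=q$, then
\begin{equation}\label{Pi}
\si_q(T)\,\Pi_T=\prod_\mu(\mu-L_T)=\sum_{j=0}^q\si_j(T)(-L_T)^{q-j},
\end{equation}
where $\mu$ runs through the $q$ nonzero eigenvalues of $L_T$.

\begin{proposition}\label{diag}
Let $A$ be a $C^{[M]}$-family of normal $N\times N$ matrices near $y_0$. Suppose that $r(A(y))\le q$ for all $y$ and that $g=\si_q\circ A$ has normal crossings at $y_0$. Then near $y_0$ the family $A$ has an orthonormal basis of eigenvectors of class $C^{[M]}$, with eigenvalues of class $C^{[M]}$.
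\end{proposition}

\begin{proof}
We work near $y_0$, where $\{g\ne0\}$ is dense. On this set $r(A(y))=q$, so \eqref{Pi} expresses $\Pi_{A(y)}$ as a $C^{[M]}$-mapping divided by $g$. Orthogonal projections are bounded. By Lemma~\ref{quot}, $\Pi_{A(y)}$ therefore extends from $\{g\ne0\}$ to a $C^{[M]}$-mapping $\Pi(y)$. By continuity, $\Pi(y)$ sends Hermitian matrices to Hermitian matrices commuting with $A(y)$.

Choose $y_\nu\to y_0$ with $g(y_\nu)\ne0$. Since $A(y_\nu)$ is unitarily diagonalizable, it commutes with a Hermitian matrix $B_\nu$ having the eigenvalues $1,2,\dots,N$. After passing to a subsequence, the $B_\nu$ converge to a Hermitian matrix $B_\infty$ with the same eigenvalues. From $\Pi(y_\nu)B_\nu=B_\nu$ we get $\Pi(y_0)B_\infty=B_\infty$. Put
\[
B(y)=\Pi(y)B_\infty.
\]
This is a $C^{[M]}$-family of Hermitian matrices, it commutes with $A(y)$, and $B(y_0)$ has simple spectrum. By Lemma~\ref{red}, near $y_0$ the spectrum of $B(y)$ stays simple and there are orthonormal eigenvectors $e_1(y),\dots,e_N(y)$ of class $C^{[M]}$. The matrix $A(y)$ preserves the eigenlines of $B(y)$. So each $e_j$ is an eigenvector of $A$, with eigenvalue $\<Ae_j\mid e_j\>$.
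\end{proof}

\begin{theorem}\label{matrix}
Let $A$ be a $C^{[M]}$-family of normal matrices on a ball $W$ around $x_0\in\R^n$. Then the conclusions of \textup{(B)} and \textup{(C)} hold near $x_0$ for all eigenvalues of $A$.
\end{theorem}

\begin{proof}
Let $q$ be the maximum of $r(A(x))$ on $W$, attained at $x_1$.

(B) Apply Theorem~\ref{res} to $\si_q\circ A$. Proposition~\ref{diag} then applies to $A\circ\pi_\ell$ at each point of $K_\ell$, and finitely many of the resulting neighborhoods cover $K_\ell$. The images of these neighborhoods, for all $\ell$, cover an open neighborhood $W'$ of $x_0$. It remains to intersect each of them with $\pi_\ell^{-1}(W')$.

(C) After multiplying $A$ by a constant of modulus one, we may assume that distinct eigenvalues of $A(x_1)$ have distinct real parts. The eigenvalues of $S=(A+A^*)/2$ are the real parts of those of $A$. So $r(S(x))\le r(A(x))\le q$, and $h=\si_q\circ S$ does not vanish at $x_1$. At every $x$, number the eigenvalues $\la_1(x),\dots,\la_N(x)$ of $A(x)$ so that their real parts are nondecreasing.

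Suppose that $h(x)\ne0$. Then $r(S(x))=r(A(x))=q$, so distinct eigenvalues of $A(x)$ have distinct real parts. Split $A(y)$ for $y$ near $x$. Pairs of eigenvalues from different blocks already contribute $q$ to $r(A(y))$. Hence each block has only one eigenvalue, namely its trace divided by its size. These eigenvalues are $C^{[M]}$, and near $x$ their real parts keep their strict order. Thus the $\la_j$ are $C^{[M]}$ on $\{h\neq0\}$. There $|\la_j|\le\|A\|$ and, by Lemma~\ref{lip}, $|\p_i\la_j|\le\|\p_iA\|$.

Finally, apply Theorem~\ref{res} to $h$. Near $x_0$, the set $\{h=0\}$ is covered by the smooth images of finitely many compact pieces of coordinate hyperplanes. So it has finite $\cH^{n-1}$-measure in a small ball around $x_0$, and on this ball the $\la_j$ are of class $\cL^{C^{[M]}}$.
\end{proof}

\section{Unbounded normal operators}\label{unbounded}

We need one more lemma, for the eigenvectors in (A).

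\begin{lemma}\label{frame}
Let $\sC$ be $C^\infty$ or $C^{[M]}$, and let $P:\R\to L(H,H)$ be a $\sC$-curve of orthogonal projections of finite rank $m$. Then the range of $P$ has an orthonormal frame of class $\sC$ on $\R$.
\end{lemma}

\begin{proof}
Let $m\ge1$. Cover $\R$ by countably many compact intervals $J$, each admitting a vector $w$ with $P(t)w\ne0$ on $J$. The set
\[
O_J=\{u\in H:P(t)u\ne0\text{ for all }t\in J\}
\]
is open. It is also dense. Indeed, $u-cw\in O_J$ unless $c\in\C$ lies on the smooth curve $J\ni t\mapsto\<P(t)u\mid w\>/\|P(t)w\|^2$, whose image is a null set. By Baire's theorem some $u$ lies in all $O_J$. Put $e=Pu/\|Pu\|$, and repeat with $P-\<\,\cdot\mid e\>e$, which has rank $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a $C^\infty$-curve $c$ in $E$, Lemma~\ref{strong} shows that in (D) the curve $A\circ c$ is locally Lipschitz in $L(V,H)$. So the first two assertions of (D) follow from Lemma~\ref{lip}.

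In all remaining assertions $E$ is $\R$ or $\R^n$, and $A$ is of the given class as a mapping into $L(V,H)$, by Lemma~\ref{strong}. Let $z$ be an eigenvalue of $A(x_0)$. By Lemma~\ref{red}, the eigenvalues near $z$ are those of the normal matrix $\Phi(A(x))$, and $\Psi(A(x))$ carries its eigenvectors isometrically to eigenvectors of $A(x)$. Both mappings have the class of $A$. Hence (B) and (C) follow from Theorem~\ref{matrix}.

For $E=\R$, Proposition~\ref{curve} applied to $\Phi\circ A$ gives a local parameterization at every point of $\Sigma$, and Lemma~\ref{glue} gives a global one. With $\sE=C^{0,1}$, $C^1$, and $D^2$, this proves the rest of (D), as well as (E) and (F). With $\sE=\sC$ it gives the eigenvalues $\la_j$ in (A), assuming either (FC) or quasianalyticity.

\emph{The eigenvectors in \textup{(A)}.} The set where two of the $\la_j$ have the same jet is open and closed. So any two of them are identical, or else their difference has only zeros of finite order. In particular, near any $(t_0,z)\in\Sigma$, distinct eigenvalues of $A(t)$ differ by at least $c|t-t_0|^p$, for some $c>0$ and $p$. This implies (FC), and proves the last sentence of (A).

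Let $\la$ be a function that occurs $m$ times among the $\la_j$, and fix $t_0$. Lemma~\ref{red} and Proposition~\ref{curve} provide orthonormal $\sC$-eigenvectors $f_i$ near $t_0$ whose eigenvalues $\mu_i$ form a local parameterization at $(t_0,\la(t_0))$. By (J2), the $\mu_i$ are the germs of those $\la_j$ that pass through this point. Summing over the indices $i$ for which $\mu_i$ is the germ of $\la$, put
\[
P_\la(t)=\sum_{\mu_i=\la}\<\,\cdot\mid f_i(t)\>f_i(t).
\]
For $t\ne t_0$ near $t_0$, this is the orthogonal projection onto $\ker(A(t)-\la(t))$. By continuity, the local definitions therefore agree on overlaps. They define a $\sC$-curve of orthogonal projections of rank $m$ on $\R$.

For $\la\not\equiv\mu$ we have $P_\la P_\mu=0$ off a discrete set, hence everywhere. Choose a frame for each $P_\la$ by Lemma~\ref{frame}. For every $t$, these frames together form an orthonormal system of eigenvectors in which each eigenvalue occurs with its full multiplicity. Hence they form a basis of $H$.
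\end{proof}

\section{Remarks on the hypotheses}\label{hypotheses}

If the functions $\<A(t)u\mid v\>$ are merely $C^1$, the resolvent need not be $C^1$ in norm \cite{KM03}. This is the reason for the H\"older conditions in (E) and (F). However, only finitely many matrix coefficients of the resolvent matter.

\begin{proposition}
Parts \textup{(E)} and \textup{(F)} remain true if $C^{1,\alpha}$ and $C^{2,\alpha}$ are replaced by $C^1$ and $C^2$, respectively.
\end{proposition}

\begin{proof}
Let $A$ be $C^k$, where $k$ is $1$ or $2$. By Lemma~\ref{strong} and its proof, $A$ is $C^{k-1,1}$ in norm, and the weak derivative $A^{(k)}$ is locally bounded and weakly continuous. Lemma~\ref{glue} requires only that $A$ be locally Lipschitz. So it suffices to show that $\Phi\circ A$ is $C^k$. In the notation of Lemma~\ref{red}, with $R=(\zeta-A(t))^{-1}$,
\[
\Phi(A(t))=G_0^{-1/2}G_1G_0^{-1/2},\qquad G_j=\frac1{2\pi i}\int_{\p D}\zeta^j\,\iota^*R\,\iota\,d\zeta.
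\]
The identity $R(s)-R(t)=R(s)(A(s)-A(t))R(t)$ gives
\[
\p_t\<Ru\mid v\>=\<A'(t)Ru\mid R^*v\>,\qquad u,v\in H.
\]
The right side is continuous in $(t,\zeta)$, because $Ru\in V$ and $R^*v\in H$ are norm continuous. If $k=2$, these vectors are $C^1$ in norm, and the product rule yields a continuous second derivative. Thus $G_0$ and $G_1$ are $C^k$.
\end{proof}

\begin{remark}\label{contact}
In \cite{R13} the hypothesis on contact is used in the following form: the last subdiscriminant of the reduced matrix whose germ at $t_0$ is nonzero is not flat at $t_0$. Where it does not vanish, this subdiscriminant is a positive integer times the product of the squared differences of the distinct eigenvalues. So the gaps between eigenvalues are at least $c|t-t_0|^p$, and (FC) follows.

It also suffices to assume finite contact between unequal members of \emph{every} continuous local parameterization. The local diagonalization in Proposition~\ref{curve} uses no more than this, and it yields the same bound for the gaps.

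A \emph{single} continuous parameterization does not suffice. Consider the direct sum of the $1\times1$ matrix $(t)$ and Rellich's matrix \cite{Rellich37}
\[
e^{-1/t^2}\begin{pmatrix}\cos(1/t)&\sin(1/t)\\ \sin(1/t)&-\cos(1/t)\end{pmatrix}.
\]
Exchanging the labels of the eigenvalues $t$ and $-e^{-1/t^2}$ at $t=0$ makes all orders of contact finite. Yet there is no continuous basis of eigenvectors.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aiex} N.~S. Aiex, \emph{On Almgren's multiple-valued functions of class $1$}, arXiv:2606.13002.

\bibitem{AKLM} D.~Alekseevsky, A.~Kriegl, M.~Losik, and P.~W. Michor, \emph{Choosing roots of polynomials smoothly}, Israel J. Math. \textbf{105} (1998), 203--233.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Bhatia} R.~Bhatia, \emph{Analysis of spectral variation and some inequalities}, Trans. Amer. Math. Soc. \textbf{272} (1982), 323--331.

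\bibitem{BH} R.~Bhatia and J.~A.~R. Holbrook, \emph{Short normal paths and spectral variation}, Proc. Amer. Math. Soc. \textbf{94} (1985), 377--382.

\bibitem{BM} E.~Bierstone and P.~D. Milman, \emph{Resolution of singularities in Denjoy--Carleman classes}, Selecta Math. (N.S.) \textbf{10} (2004), 1--28.

\bibitem{DGT} C.~De~Lellis, C.~R. Grisanti, and P.~Tilli, \emph{Regular selections for multiple-valued functions}, Ann. Mat. Pura Appl. \textbf{183} (2004), 79--95.

\bibitem{DLS} C.~De~Lellis and E.~N. Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. \textbf{211} (2011), no.~991.

\bibitem{Grandjean} V.~Grandjean, \emph{Re-parameterizing and reducing families of normal operators}, arXiv:1710.02884.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{KM97} A.~Kriegl and P.~W. Michor, \emph{The convenient setting of global analysis}, Amer. Math. Soc., 1997.

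\bibitem{KM03} A.~Kriegl and P.~W. Michor, \emph{Differentiable perturbation of unbounded operators}, Math. Ann. \textbf{327} (2003), 191--201.

\bibitem{KMRp} A.~Kriegl, P.~W. Michor, and A.~Rainer, \emph{Denjoy--Carleman differentiable perturbation of polynomials and unbounded operators}, Integral Equations Operator Theory \textbf{71} (2011), 407--416.

\bibitem{KMRu} A.~Kriegl, P.~W. Michor, and A.~Rainer, \emph{The convenient setting for Denjoy--Carleman differentiable mappings of Beurling and Roumieu type}, Rev. Mat. Complut. \textbf{28} (2015), 549--597.

\bibitem{KP} K.~Kurdyka and L.~Paunescu, \emph{Hyperbolic polynomials and multiparameter real-analytic perturbation theory}, Duke Math. J. \textbf{141} (2008), 123--149.

\bibitem{Lax} P.~D. Lax, \emph{On the discriminant of real symmetric matrices}, Comm. Pure Appl. Math. \textbf{51} (1998), 1387--1396.

\bibitem{PRsurvey} A.~Parusi\'nski and A.~Rainer, \emph{Perturbation theory of polynomials and linear operators}, arXiv:2308.01299.

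\bibitem{PRond} A.~Parusi\'nski and G.~Rond, \emph{Multiparameter perturbation theory of matrices and linear operators}, Trans. Amer. Math. Soc. \textbf{373} (2020), 2933--2948.

\bibitem{R11} A.~Rainer, \emph{Quasianalytic multiparameter perturbation of polynomials and normal matrices}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4945--4977.

\bibitem{R13} A.~Rainer, \emph{Perturbation theory for normal operators}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5545--5577; arXiv:1111.4475.

\bibitem{R14} A.~Rainer, \emph{Differentiable roots, eigenvalues, and eigenvectors}, Israel J. Math. \textbf{201} (2014), 99--122.

\bibitem{Rellich37} F.~Rellich, \emph{St\"orungstheorie der Spektralzerlegung. I}, Math. Ann. \textbf{113} (1937), 600--619.

\bibitem{Rellich42} F.~Rellich, \emph{St\"orungstheorie der Spektralzerlegung. V}, Math. Ann. \textbf{118} (1942), 462--484.

\end{thebibliography}

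\end{document}
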